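\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\crs}{cr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\nra}[1]{\stackrel{#1}{\longrightarrow}}

\begin{document}

\title{A proof of Cohen's conjecture on $2$-primary Anick fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen conjectured that for each $r\geq 2$ there is a $2$-local fibration
$S^{2n-1}\to T\to\Omega S^{2n+1}$ whose connecting map, followed by the double
suspension, is the $2^{r}$-power map on $\Omega^{2}S^{2n+1}$. Theriault proved
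this for $r\geq 3$. We prove it for all $r\geq 2$, settling the remaining case
$r=2$. The statement is false for $r=1$. The proof rests on a version of the
extension theorem of Gray and Theriault which has only one obstruction and
does not need the target to be an $H$-space.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

At an odd prime $p$, Cohen, Moore and Neisendorfer \cite{CMN1,CMN2,N1} showed
that the $p^{r}$-power map on $\Omega^{2}S^{2n+1}$ is homotopic to a composite
\[\Omega^{2}S^{2n+1}\nra{\varphi}S^{2n-1}\nra{E^{2}}\Omega^{2}S^{2n+1},\]
where $E^{2}$ is the double suspension, and from this they deduced the
exponents of the homotopy groups of spheres. Anick~\cite{A} proved for
$p\geq 5$ that $\varphi$ can be taken to be the connecting map of a fibration
sequence
\begin{equation}
  \label{eqA}\tag{A}
  \Omega^{2}S^{2n+1}\nra{\varphi}S^{2n-1}\lra T\lra\Omega S^{2n+1}.
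\end{equation}
Gray and Theriault~\cite{GT} later built~(\ref{eqA}) at every odd prime.
They start from Gray's fibration~\cite{G1}
\[S^{2n-1}\nra{E^{2}}\Omega^{2}S^{2n+1}\nra{\nu}BW_{n},\]
in which $BW_{n}$ is a classifying space for the fiber $W_{n}$ of $E^{2}$.
Their idea is to extend $\nu$ over $\Omega S^{2n+1}\{p^{r}\}$, the loop space
of the fiber of the degree $p^{r}$ map, and to let $T$ be the fiber of the
extension. The obstructions vanish because they are divisible by $p$ and
lie in groups which $p$ annihilates.

Cohen conjectured that a sequence~(\ref{eqA}) also exists at the prime $2$,
with $E^{2}\circ\varphi$ the $2^{r}$-power map, whenever $r\geq 2$
(see~\cite{T}). The value $r=1$ has to be excluded. For example, $2$-locally
$\pi_{14}(S^{7})\cong\Z/8$ and $\pi_{12}(S^{5})\cong\Z/2$ \cite{To}, so the
squaring map on $\Omega^{2}S^{7}$ does not factor through $S^{5}$.
Theriault~\cite{T} proved the conjecture for $r\geq 3$, leaving open the case
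$r=2$. This is the strongest case, since the others follow from it by pulling
back. Our aim is to prove it. At the same time we obtain $2$-primary
versions, for all $r\geq 2$, of the $EHP$ fibrations for the Moore spectrum
which were proposed at odd primes in~\cite{G2} and constructed in~\cite{GT}.

\begin{theorem}
   \label{main}
   Localize at $2$, and let $n\geq 1$ and $r\geq 2$.
   \begin{enumerate}
   \item[(a)] There is a homotopy fibration sequence
      \[\Omega^{2}S^{2n+1}\nra{\varphi}S^{2n-1}\lra T\lra\Omega S^{2n+1}\]
      such that $E^{2}\circ\varphi$ is homotopic to the $2^{r}$-power map.
   \item[(b)] Put $T_{2n-1}=T$ and $T_{2n}=S^{2n+1}\{2^{r}\}$. There are
      homotopy fibrations
      \[T_{2n-1}\lra\Omega T_{2n}\lra BW_{n},\qquad
        T_{2n}\lra\Omega T_{2n+1}\lra BW_{n+1},\]
      and the resulting spectrum $\{T_{i}\}$ is the mod-$2^{r}$ Moore spectrum.
   \end{enumerate}
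\end{theorem}

We follow the plan of~\cite{GT}, playing divisibility against an exponent for
$BW_{n}$ in order to extend $\nu$. Two features of their argument are
unavailable at $2$.

First, they work cell by cell over the fiber of the pinch map of a Moore
space. Over the bottom cell this yields an $S^{2n-1}$-fibration on $S^{2n}$
whose Euler class is a unit, and at $2$ Adams' Hopf invariant one theorem
forbids that unless $n=1,2,4$. We use no Moore spaces in the construction.
Instead of extending one map, we construct a rule which extends all maps into
the given target. Such rules can be multiplied, so by the universal property
of the James construction it is enough to find one over the bottom cell of
$\Omega S^{2n+1}$. This is Theorem~\ref{averaging}.

Second, their extension theorem needs $BW_{n}$ to be an $H$-space, and we do
not know whether it is one at $2$. What we need in its place is an exponent
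for the homotopy groups of \emph{every component} of every mapping space
$\Map(K,BW_{n})$, and to reach $r=2$ this exponent must be $4$.
Section~\ref{sec:Wn} treats the component of the constant map.
Section~\ref{sec:BWn} shows that, from degree three on, the other components
have the same homotopy groups. The reason is ultimately that the Whitehead
product $[\iota,\eta]$ vanishes on $S^{4n-1}$. Theorem~\ref{main} is deduced
in Section~\ref{sec:T}.

When $n$ is even, Richter~\cite{R} has shown that the squaring map on
$\Omega^{2}S^{2n+1}$ factors through $E^{2}$. Whether a fibration~(\ref{eqA})
with $r=1$ exists for all even $n$ lies outside Cohen's conjecture, and we do
not decide it.

\section{The averaging theorem}
\label{sec:averaging}

Spaces have the homotopy type of $CW$-complexes, and mapping spaces are
replaced by weakly equivalent $CW$-complexes when necessary. We write $\Map$
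and $\Map_{\ast}$ for spaces of free and pointed maps, $[q]$ for the map of
degree $q$ on a sphere, and $J(X)\simeq\Omega\Sigma X$ for the James
construction. We often use James' theorem that an $H$-map from $J(X)$ to a
loop space is determined up to homotopy by its restriction to $X$ \cite{J1}.
No localization is needed in this section.

Say that a space $Y$ has \emph{free exponent $q$ in degree $j$} if $q$
annihilates
\[\pi_{j}(\Map(K,Y),f)\]
for every space $K$ and every map $f\colon K\to Y$.

\begin{theorem}
   \label{averaging}
   Let $m\geq 2$, and suppose $Y$ has free exponent $q$ in degree $m-1$. Let
   \[\xymatrix{
      F\ar[r]\ar@{=}[d] & E'\ar[r]\ar[d] & \Omega S^{m+1}\ar[d]^{\Omega[q]} \\
      F\ar[r] & E\ar[r] & \Omega S^{m+1}}\]
   be a pullback of fibrations. Then every map $F\to Y$ extends, up to
   homotopy, over $E'$.
\end{theorem}

The proof needs one construction and one lemma. We work with simplicial sets,
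and take $Y$ to be a Kan complex. Let $M$ be Milnor's free simplicial group on
$S^{m}$, a model for $\Omega S^{m+1}$. Let $\Gamma$ be the simplicial group of
paths in $M$ which start at the identity, multiplied pointwise. It is
contractible, and the endpoint map $\Gamma\to M$ is a homomorphism and a Kan
fibration. Write $\Gamma_{b}$ for its fiber over $b$.

The category of simplicial sets over $M$ is cartesian closed. If
$E_{1}\to M$ and $E_{2}\to M$ are Kan fibrations, then so is the fiberwise
mapping space with fibers $\Map((E_{1})_{b},(E_{2})_{b})$. This follows by
adjunction from the fact that pulling back along a Kan fibration preserves
anodyne extensions. Applying this twice gives a Kan fibration $\Av\to M$ with
fibers
\[\Av_{b}=\Map(\Map(\Gamma_{b},Y),Y).\]
We think of $\alpha\in\Av_{b}$ as a rule for averaging $Y$-valued functions
on $\Gamma_{b}$.

For $\alpha\in\Av_{b}$ and $\beta\in\Av_{c}$, define $\alpha\beta\in\Av_{bc}$ by
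\[(\alpha\beta)(u)=
   \alpha\bigl(\gamma\mapsto\beta(\delta\mapsto u(\gamma\delta))\bigr),
   \qquad u\in\Map(\Gamma_{bc},Y).\]
This is the formula for the convolution of measures; for double duals in a
closed category compare~\cite{K}. It involves only evaluation, adjunction and
the product in $\Gamma$, so it defines a simplicial map $\Av\times\Av\to\Av$.
Both $(\alpha\beta)\beta'$ and $\alpha(\beta\beta')$ send $u$ to
\[\alpha\bigl(\gamma\mapsto\beta(\delta\mapsto
   \beta'(\delta'\mapsto u(\gamma\delta\delta')))\bigr),\]
and evaluation at the constant path is a two-sided unit $1\in\Av_{1}$. Thus
$\Av$ is a simplicial monoid and $\Av\to M$ is a homomorphism.

\begin{lemma}
   \label{rule}
   If $Y$ has free exponent $q$ in degree $m-1$, there is a homomorphism
   $s\colon J(S^{m})\to\Av$ whose projection $\psi\colon J(S^{m})\to M$
   represents $\Omega[q]$.
\end{lemma}

\begin{proof}
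In the exact sequence
\[\pi_{m}(\Av,1)\lra\pi_{m}(M)\lra\pi_{m-1}(\Av_{1},1)\]
the last group is annihilated by $q$, as one sees by taking
$K=\Map(\Gamma_{1},Y)$ in the hypothesis. So $q$ times the generator of
$\pi_{m}(M)$ lifts to $\pi_{m}(\Av,1)$. As $\Av$ is a Kan complex, the lift is
represented by a pointed simplicial map $S^{m}\to\Av$. Let $s$ be its
multiplicative extension. Then $\psi$ is multiplicative and has degree $q$ on
$S^{m}$, so it represents $\Omega[q]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{averaging}]
Take $E\to M$ to be a Kan fibration with fiber $F$ over the identity, and let
$f\colon F\to Y$ be given. The inclusion $F\to E\times_{M}\Gamma$ is the
pullback of the anodyne extension $\{1\}\to\Gamma$ along a Kan fibration.
Hence $f$ extends to a map $f'\colon E\times_{M}\Gamma\to Y$. By
Lemma~\ref{rule} we may take $E'$ to be the pullback of $E$ along $\psi$. Its
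simplices are the pairs $(e,\omega)$ with $\omega\in J(S^{m})$ and $e$ lying
over $\psi(\omega)$. Define $\overline{f}\colon E'\to Y$ by
\[\overline{f}(e,\omega)=s(\omega)\bigl(\gamma\mapsto f'(e,\gamma)\bigr).\]
If $\omega$ is the empty word then $s(\omega)$ is evaluation at the constant
path, and $\overline{f}(e,\omega)=f(e)$. So $\overline{f}$ extends $f$.
\end{proof}

\section{An exponent for $W_{n}$}
\label{sec:Wn}

From now on spaces are localized at $2$. Explicit constructions are made
before localizing, and are then localized by a product preserving functor. For
a word in $J(X)$ put $x_{ij}=x_{i}\wedge x_{j}$, and define the James--Hopf
invariant $H\colon J(X)\to J(X\wedge X)$ by
\[H(x_{1}\cdots x_{k})=\prod_{i=1}^{k}(x_{i,i+1}\cdots x_{ik}).\]
We recall some classical facts. Parts~(a) and~(b) are due to
James~\cite{J2,J3}; see~\cite{C,N2} for accounts of this material.

\begin{theorem}
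   \label{classical}
   The following hold $2$-locally.
   \begin{enumerate}
   \item[(a)] If $X$ is a sphere then $X\to J(X)\nra{H}J(X\wedge X)$ is a
      homotopy fibration.
   \item[(b)] For any pointed space $K$ and any $m\geq 1$, twice any element of
      $[\Sigma^{2}K,S^{2m+1}]$ is a suspension.
   \item[(c)] On an odd dimensional sphere the Whitehead square
      $w=[\iota,\iota]$ satisfies $2w=0$, and all Whitehead products of three
      or more copies of $\iota$ vanish.\qed
   \end{enumerate}
\end{theorem}

The next result belongs to the same circle of ideas, and we make no claim of
novelty for it. We include a proof because we need it for an arbitrary space
$K$.

\begin{proposition}
   \label{Wexp}
   If $n\geq 2$ then $4\cdot[\Sigma^{2}K,W_{n}]=0$ for every pointed space $K$.
\end{proposition}

Fix $K$ and write $\pi(Z)=[\Sigma^{2}K,Z]$. Let $i_{1},i_{2}$ and
$p_{1},p_{2}$ be the inclusions and projections of $X\vee X$. For any reduced
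homotopy functor $\Psi$ with values in abelian groups,
\[\crs=1-(i_{1}p_{1})_{\ast}-(i_{2}p_{2})_{\ast}\]
is an idempotent on $\Psi(X\vee X)$ which is natural in $\Psi$. We call the
elements of its image \emph{cross terms}. If $X$ is a sphere, let
$\mu\colon X\to X\vee X$ be the pinch map.

\begin{lemma}
   \label{cross}
   Let $S$ be a sphere of odd dimension $d\geq 3$.
   \begin{enumerate}
   \item[(a)] If $\beta\in\pi(S\vee S)$ is a cross term and
      $f\colon S\vee S\to S$ is any map, then $2f_{\ast}\beta=0$.
   \item[(b)] If $y\in\pi(S)$ then $[4]\circ y=4y$.
   \end{enumerate}
\end{lemma}

\begin{proof}
By Hilton's theorem and Theorem~\ref{classical}~(c), $f_{\ast}\beta=w\circ z$
for some $z\in\pi(S^{2d-1})$. Taking $f$ to be the fold map and
$\beta=\crs\mu_{\ast}y$, we find that for each $y\in\pi(S)$ there is a $y'$
with
\begin{equation}
   \label{hilton}
   [2]\circ y=2y+w\circ y'.
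\end{equation}
The same formula on the odd sphere $S^{2d-1}$ reads
$[2]\circ z=2z+w'\circ z'$, where $w'$ is its Whitehead square. Since
$w\circ[2]=0$ and $w\circ w'=[w,w]=0$, we get $2(w\circ z)=0$ for every $z$.
This proves~(a). For~(b), compose~(\ref{hilton}) with $[2]$ and use
$[2]\circ w=4w=0$. This gives $[4]\circ y=2([2]\circ y)=4y+2(w\circ y')=4y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Wexp}]
Let $W(Z)$ be the homotopy fiber of $Z\to\Omega^{2}\Sigma^{2}Z$, and let
$j\colon W(Z)\to Z$ be the natural map. Let $X=S^{2n-1}$, and let $\rho$ be
the reflection of $X$ in its suspension coordinate. It acts as an involution
on $\pi(W(X))$. We show that $2(1-\rho)=0$ and $2(1+\rho)=0$. Adding these
equations proves the proposition.

By Theorem~\ref{classical}~(a) there is a homotopy fibration
\[\Omega J(X\wedge X)\lra W(X)\lra\Omega^{2}J(\Sigma X\wedge\Sigma X)\]
which is natural with respect to $\rho$. The maps $\rho\wedge\rho$ and
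$\Sigma\rho\wedge\Sigma\rho$ have degree one, so $1-\rho$ is zero on $\pi$ of
the fiber and of the base. Hence $(1-\rho)^{2}=0$ on $\pi(W(X))$, that is,
$2(1-\rho)=0$.

Now let $x\in\pi(W(X))$ and put $\xi=\crs\mu_{\ast}x\in\pi(W(X\vee X))$. Let
$f=(1,\rho)\colon X\vee X\to X$. Since $f\mu$ is null homotopic,
$f_{\ast}\xi=-(1+\rho)x$. Consider the exact sequence
\[[\Sigma^{5}K,S^{2n+1}\vee S^{2n+1}]\nra{\partial}\pi(W(X\vee X))
   \nra{j_{\ast}}\pi(X\vee X).\]
Let $v\colon\Omega X\ast\Omega X\to X\vee X$ be the homotopy fiber of the
inclusion into $X\times X$. It induces an isomorphism from
$\pi(\Omega X\ast\Omega X)$ onto the cross terms, so $j_{\ast}\xi=v\circ\alpha$
for a unique $\alpha$. By Theorem~\ref{classical}~(b), $2j_{\ast}x$ is a
suspension, so $\crs\mu_{\ast}(2j_{\ast}x)=0$. Therefore $2\alpha=0$.

The suspension of $v$ is null homotopic, so $v$ lifts to a map
$\widetilde{v}$ into $W(X\vee X)$. By exactness
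$\xi-\widetilde{v}\circ\alpha=\partial\beta$ for some $\beta$, and so
$2\xi=2\partial\beta$. Applying $\crs$ to this last equation, we may assume in
it that $\beta$ is a cross term. By Lemma~\ref{cross}~(a), with $\Sigma^{3}K$
in place of $K$,
\[2f_{\ast}\xi=\partial\bigl(2(\Sigma^{2}f)_{\ast}\beta\bigr)=0.\]
Thus $2(1+\rho)x=0$.
\end{proof}

\section{The space $BW_{n}$ and its mapping spaces}
\label{sec:BWn}

In this section we verify the hypothesis of Theorem~\ref{averaging} for
$BW_{n}$.

\begin{theorem}
   \label{freeexp}
   For $n\geq 2$ there is a homotopy fibration
   \[S^{2n-1}\nra{E^{2}}\Omega^{2}S^{2n+1}\nra{\nu}BW_{n}\]
   such that, for every map $f\colon K\to BW_{n}$ and every $j\geq 3$,
   \[\pi_{j}(\Map(K,BW_{n}),f)\cong[\Sigma^{j-1}(K_{+}),W_{n}].\]
   In particular, $BW_{n}$ has free exponent $4$ in every degree $j\geq 3$.
\end{theorem}

The fibration itself is Gray's~\cite{G1}. We go through his construction
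because we shall need explicit formulas.

Put $X=S^{2n-1}$ and $S=\Sigma X\wedge X=S^{4n-1}$. Let $G$ and $G'$ be the
realizations of the Kan loop groups of $J(\Sigma X)$ and
$J(\Sigma X\wedge\Sigma X)$. They are topological groups which model
$\Omega^{2}S^{2n+1}$ and $\Omega^{2}S^{4n+1}$. The double suspension is an
inclusion $X\subset G$, and the James--Hopf invariant induces a homomorphism
$h\colon G\to G'$ which is trivial on $X$. Let $F$ be the quotient of
$G\sqcup(I\times X\times G)$ by the relations
\[(0,x,g)\sim xg,\qquad(1,x,g)\sim g,\qquad(s,\ast,g)\sim g.\]
The group $G$ acts on $F$ on the right, and the projection
$P\colon F\to\Sigma X$ is the principal fibration with clutching function
$X\subset G$. So $F$ is the homotopy fiber of the suspension
$\Sigma X\to J(\Sigma X)$. By Theorem~\ref{classical}~(a), the equivariant map
\[\overline{h}\colon F\lra G',\qquad\overline{h}(s,x,g)=h(g),\]
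is a $2$-local equivalence.

Let $e\colon\Sigma^{2}G\to\Sigma^{2}X$ be the evaluation, and let $t$ be the
map
\[t\colon X\wedge G=S^{2n-3}\wedge\Sigma^{2}G\xrightarrow{1\wedge e}
   S^{2n-3}\wedge\Sigma^{2}X=X\wedge X.\]
Write $t_{g}(x)=t(x\wedge g)$. The map $g\mapsto t_{g}$ is obtained by looping
an iterated suspension twice, so it is an $H$-map. The restriction of $t$ to
$X\wedge X$ is homotopic to the identity. Define
\[\phi\colon F\lra S,\qquad\phi(s,x,g)=(s,t_{g}(x)),\qquad\phi(G)=\ast.\]
Let $BW_{n}$ be the homotopy fiber of $\phi$, and let $\nu\colon G\to BW_{n}$
be given by the inclusion $G\subset\phi^{-1}(\ast)$.

For $g\in G$ define a pointed map $\phi_{g}\colon F\to S$ by
$\phi_{g}(y)=\phi(yg)$. We must understand how $\Omega\phi_{g}$ depends on
$g$. Let $\Lambda$ be the space of paths in $F$ from a point of $G$ to the
identity. Projection by $P$ gives an equivalence
$\Lambda\simeq\Omega\Sigma X\simeq J(X)$, under which the inclusion
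$\Omega F\subset\Lambda$ becomes $\Omega P$. A word $x_{1}\cdots x_{k}$
corresponds to the path which runs in turn along the segments
$I\times\{x_{i}\}\times\{x_{i+1}\cdots x_{k}\}$. Hence the map
$\Lambda\times G\to\Omega S$ which sends $(\lambda,g)$ to $\phi(\lambda g)$ is
identified with
\[\Theta\colon J(X)\times G\lra J(X\wedge X),\qquad
   \Theta(x_{1}\cdots x_{k},g)=\prod_{i=1}^{k}t_{x_{i+1}\cdots x_{k}g}(x_{i}).\]

\begin{lemma}
   \label{theta}
   The map $\Theta$ is homotopic to
   $(\omega,g)\mapsto J(t_{g})(\omega)\cdot H(\omega)$.
\end{lemma}

\begin{proof}
By the James splitting of $\Sigma J(X)$, it suffices to compare the two maps
in the group $[X^{k}\times G,J(X\wedge X)]$ for each $k$. In this group let
$t_{i}$ be the class of $(x_{1},\ldots,x_{k},g)\mapsto t_{g}(x_{i})$. The two
properties of $t$ noted above give
\[\Theta=\prod_{i=1}^{k}(x_{i,i+1}\cdots x_{ik}\,t_{i}),\]
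and we must show that this equals $t_{1}\cdots t_{k}\cdot H$.

Each $x_{ij}$ and each $t_{l}$ factors through the bottom cell $X\wedge X$ of
$\Omega S$. So commutators of these elements factor through Samelson products
of the bottom cell, and by Theorem~\ref{classical}~(c) all triple commutators
vanish. Moving $t_{1},\ldots,t_{k}$ to the front therefore introduces just the
product of the commutators $[x_{ij},t_{l}]$ with $i<j$ and $i\leq l$. Such a
commutator is the composite
\[X^{k}\times G\lra X\wedge X\wedge X\wedge G\nra{\theta}\Omega S,\]
where the first map takes the value $x_{i}\wedge x_{j}\wedge x_{l}\wedge g$
and $\theta$ does not depend on $i,j,l$. If $l=i$ or $l=j$ this is null
homotopic, because the reduced diagonal of $X$ is. The remaining commutators
occur in pairs $[x_{ij},t_{l}]$ and $[x_{il},t_{j}]$ with $i<j<l$. The two
members of a pair are inverse to each other, because the switch map of
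$X\wedge X$ has degree $-1$.
\end{proof}

As a first consequence we recover two results of~\cite{G1}.

\begin{corollary}
   \label{gray}
   The sequence $X\nra{E^{2}}G\nra{\nu}BW_{n}$ is a homotopy fibration, and
   $\Sigma^{2}\nu$ has a right homotopy inverse.
\end{corollary}

\begin{proof}
The map $\nu$ lies over $F$. The induced map $\Lambda\to\Omega S$ of homotopy
fibers over $F$ is $\Theta(-,1)$, which is $H$ by Lemma~\ref{theta}. So $\nu$
and $H$ have the same homotopy fiber, and the first assertion follows from
Theorem~\ref{classical}~(a). Now consider the map
\[\Sigma^{2}G\lra\Sigma^{2}BW_{n}\vee(S^{2n+1}\wedge(BW_{n})_{+})\]
which is the sum of $\Sigma^{2}\nu$ and $(z,g)\mapsto e(z,g)\wedge\nu(g)$. It
is an isomorphism in cohomology by the Leray--Hirsch theorem, and so is a
homotopy equivalence. The second assertion follows.
\end{proof}

The next three lemmas show that the factor $J(t_{g})$ in Lemma~\ref{theta}
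disappears on $\Omega F$.

\begin{lemma}
   \label{cupsquare}
   Let $e^{2}\colon S^{2}\wedge S^{2}\wedge G\to S^{2n+1}\wedge S^{2n+1}$ be
   given by $e^{2}(a,b,g)=e(a,g)\wedge e(b,g)$. Then $\Sigma^{5}e^{2}$ lifts
   through $\eta\colon S^{4n+8}\to S^{4n+7}$.
\end{lemma}

\begin{proof}
Put $N=2n+1$ and $A=\Sigma^{2}G$, and let $\sigma$ be the sign representation
of $\Z/2$. The map $e^{2}$ commutes with switching the two spheres. In sum and
difference coordinates it is an equivariant map
\[e^{2}\colon S^{2\sigma}\wedge A\lra S^{N\sigma}\wedge S^{N}\]
whose restriction to $S^{0}\wedge A$ is $e$. If
$i\colon S^{2\sigma}\to S^{N\sigma}$ is the inclusion, then $i\wedge e$ has
the same restriction, and it is null homotopic when the action is forgotten.
Form the difference of these two maps using a suspension coordinate of $A$.
Up to equivariant homotopy, it factors through $(S^{2\sigma}/S^{0})\wedge A$.
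We have $S^{2\sigma}/S^{0}=C_{+}\wedge S^{1}$, where $C\subset\C$ is the unit
circle with the antipodal action. Thus $e^{2}$ is homotopic to a composite
\[S^{2}\wedge A\xrightarrow{c\wedge 1}C_{+}\wedge S^{1}\wedge A
   \nra{\delta}S^{N\sigma}\wedge S^{N}\]
in which $c$ is the collapse and $\delta$ is equivariant.

Suspend by $\sigma$ and identify $(N+1)\sigma$ with $\C^{n+1}$. This turns
$\delta$ into a map
\[\delta'\colon C_{+}\wedge S^{\sigma}\wedge\Sigma A\lra
   S^{\C^{n+1}}\wedge S^{N}.\]
Put $\delta''(z,s,a)=z^{-1}\delta'(z,s,a)$, where $z\in C$ acts on $\C^{n+1}$
as a scalar. Then $\delta''$ is unchanged by $(z,s)\mapsto(-z,-s)$, so it
factors through $\RP^{2}\wedge\Sigma A$. Now suspend twice more, by $S^{\C}$.
The loops $z\mapsto 1\oplus zI$ and $z\mapsto z^{n+1}\oplus I$ are homotopic in
$U(n+2)$. Hence $1\wedge\delta'$ is homotopic to
\[(u,z,s,a)\longmapsto z^{n+1}u\wedge\delta''(z,s,a),\qquad u\in S^{\C}.\]
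It follows that $\Sigma^{3}e^{2}$ factors through $c'\wedge 1_{A}$ for some map
$c'\colon S^{5}\to\Sigma^{3}\RP^{2}$.

The group $\pi_{5}(\Sigma^{3}\RP^{2})\cong\Z/2$ is generated by $\eta$ on the
bottom cell. So $\Sigma^{3}e^{2}\simeq\ell\circ(\eta\wedge 1_{A})$ for some
$\ell\colon S^{4}\wedge A\to S^{2N+3}$. Then $\Sigma^{5}e^{2}$ is the smash
product of $\ell$ with the Hopf map $S^{3}\to S^{2}$, and this may also be
written as $\eta\circ\Sigma^{3}\ell$.
\end{proof}

\begin{lemma}
   \label{etalift}
   The map $J(\eta)\colon J(S^{8n-1})\to J(S^{8n-2})=J(S\wedge S)$ lifts
   through $H\colon J(S)\to J(S\wedge S)$.
\end{lemma}

\begin{proof}
There is a classical element $\tau\in\pi_{8n}(S^{4n})$ with Hopf invariant
$\eta$ and $\Sigma^{2}\tau=0$. It is the image under the $J$-homomorphism of
the class $\chi\in\pi_{4n}(SO(4n))$ given by the characteristic map of the
bundle $U(2n)\to U(2n+1)\to S^{4n+1}$. Indeed, $\chi$ dies in $SO(4n+2)$, its
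projection to $S^{4n-1}$ is $\eta$, and the Hopf invariant of $\tau$ is, up to
sign, the iterated suspension of that projection (see~\cite{J4}). Let
$\overline{\tau}\colon J(S^{8n-1})\to J(S)$ be the multiplicative extension of
the adjoint of $\tau$. It is enough to show that $H\circ\overline{\tau}$ is an
$H$-map, since it agrees with $J(\eta)$ on $S^{8n-1}$.

Let $\kappa\colon J(S)\to\Map_{\ast}(S,J(S\wedge S))$ be the homomorphism
\[\kappa(y_{1}\cdots y_{l})(x)=(x\wedge y_{1})\cdots(x\wedge y_{l}).\]
On homotopy groups it is, up to sign, the $(4n-1)$-fold suspension. So the
homomorphism $\kappa\circ\overline{\tau}$ is null homotopic on $S^{8n-1}$, and
is therefore null homotopic. For $\omega=x_{1}\cdots x_{k}$ and
$\omega'\in J(S)$, the definition of $H$ gives
\[H(\omega\omega')=\Bigl(\prod_{i=1}^{k}x_{i,i+1}\cdots x_{ik}\cdot
   \kappa(\omega')(x_{i})\Bigr)\cdot H(\omega').\]
The expression in parentheses is a continuous function of $\omega$ and
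$\kappa(\omega')$, and it equals $H(\omega)$ when $\kappa(\omega')$ is the
constant map. A null homotopy of $\kappa\circ\overline{\tau}$ thus shows that
$H\circ\overline{\tau}$ is an $H$-map.
\end{proof}

\begin{lemma}
   \label{vanish}
   The map $G\to\Map_{\ast}(F,S)$ which sends $g$ to $\Sigma t_{g}\circ P$ is
   null homotopic.
\end{lemma}

\begin{proof}
For a pointed space $Z$, let $P_{Z}\colon F(Z)\to Z$ be the homotopy fiber of
$Z\to J(Z)$. Applying $H$ to paths gives a map
$h_{Z}\colon F(Z)\to\Omega J(Z\wedge Z)$. Both $P_{Z}$ and $h_{Z}$ are strictly
natural transformations of continuous functors. We may replace $P$ by
$P_{\Sigma X}$. By Theorem~\ref{classical}~(a) we have
$P_{S}\simeq\Delta\circ h_{S}$, where $\Delta$ is the connecting map in the
fibration sequence
\[\Omega J(S)\nra{\Omega H}\Omega J(S\wedge S)\nra{\Delta}S.\]
Put $f_{g}=\Sigma t_{g}\colon\Sigma X\to S$. By naturality there is a homotopy
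\[f_{g}\circ P_{\Sigma X}=P_{S}\circ F(f_{g})\simeq
   \Delta\circ\Omega J(f_{g}\wedge f_{g})\circ h_{\Sigma X}\]
which depends continuously on $g$.

If $n=2$ then $S=S^{7}$ is a retract of $J(S)$, so $\Delta$ is null homotopic
and we are done. Let $n\geq 3$. Up to a permutation of sphere coordinates, the
family $g\mapsto f_{g}\wedge f_{g}$ is adjoint to $\Sigma^{4n-4}e^{2}$. Since
$4n-4\geq 5$, Lemma~\ref{cupsquare} shows that it is homotopic to a family
$g\mapsto\eta\circ k_{g}$ with $k_{g}\colon S^{4n}\to S^{8n-1}$. Finally,
$\Delta\circ\Omega J(\eta)$ is null homotopic by Lemma~\ref{etalift}.
\end{proof}

\begin{corollary}
   \label{constant}
   The map $G\to\Map_{\ast}(\Omega F,\Omega S)$ which sends $g$ to
   $\Omega\phi_{g}$ is homotopic to a constant map.
\end{corollary}

\begin{proof}
Its adjoint $\Omega F\times G\to\Omega S$ is $\Theta\circ(\Omega P\times 1)$.
By Lemmas~\ref{theta} and~\ref{vanish}, this is homotopic to
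$(y,g)\mapsto H(\Omega P(y))$. So the assertion holds in
$\Map(\Omega F,\Omega S)$. As the target is a loop space,
$\Map_{\ast}(\Omega F,\Omega S)$ is a homotopy retract of this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{freeexp}]
The fibration was obtained in Corollary~\ref{gray}. Write $B=BW_{n}$. Choose a
map $\overline{\phi}\colon G'\to S$ and a pointed homotopy
$\overline{\phi}\circ\overline{h}\simeq\phi$. These identify $B$ with the
homotopy fiber of $\overline{\phi}$. The map
\[G'\lra\Map(G',S),\qquad a\longmapsto(y\mapsto\overline{\phi}(ya))\]
lifts $\overline{\phi}$ through evaluation at the identity. Passing to
homotopy fibers over $S$ gives a map
\[\Phi\colon B\lra\Map_{\ast}(G',S).\]
If $b\in B$ lies over $a\in G'$, then right translation by $a$ identifies the
homotopy fiber of $\Phi(b)$ with $B$, and carries its base point to $b$. This
identification is continuous in $b$. Hence the fibration over $B$ with fibers
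$\Omega^{2}(B,b)$ is equivalent, by an equivalence which preserves the base
point sections, to the fiberwise homotopy fiber of the family
\[\Phi_{2}\colon B\lra\Map_{\ast}(\Omega^{2}G',\Omega^{2}S),\qquad
   \Phi_{2}(b)=\Omega^{2}(\Phi(b)).\]

We claim that $\Phi_{2}$ is homotopic to a constant map. Since
$\overline{h}(yg)=\overline{h}(y)h(g)$, the chosen homotopy deforms
$\overline{\phi}(\overline{h}(y)h(g))$ to $\phi_{g}(y)$. For $y=1$ it is the
null homotopy of $\overline{\phi}\circ h$ which defines $\nu$. So the
equivalence $\overline{h}$ identifies $\Phi\circ\nu$ with the family of
pointed maps $g\mapsto\phi_{g}$. By Corollary~\ref{constant},
$\Phi_{2}\circ\nu$ is homotopic to a constant map. The target of $\Phi_{2}$ is
the double loop space of $\Map_{\ast}(\Omega^{2}G',S)$. Subtracting the value
at the base point and taking adjoints, we get a map out of $\Sigma^{2}B$ whose
composite with $\Sigma^{2}\nu$ is null homotopic. By Corollary~\ref{gray} that
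map is itself null homotopic. This proves the claim.

The fibration with fibers $\Omega^{2}(B,b)$ is therefore trivial as a
fibration with section. For any $f\colon K\to B$, the space of sections of its
pullback along $f$ is $\Omega^{2}(\Map(K,B),f)$. We obtain a pointed
equivalence
\[\Omega^{2}(\Map(K,B),f)\simeq\Map(K,\Omega^{2}B).\]
For $j\geq 3$, apply $\pi_{j-2}$ and use $\Omega B\simeq W_{n}$ to get the
asserted isomorphism of groups. The exponent now follows from
Proposition~\ref{Wexp}.
\end{proof}

\section{The construction of the fibrations}
\label{sec:T}

Fix $r\geq 2$. Pulling back the path fibration over $\Omega S^{2n+1}$ along
$\Omega[2^{r}]$ gives the fibration
\[\Omega^{2}S^{2n+1}\nra{\partial}\Omega S^{2n+1}\{2^{r}\}\lra\Omega S^{2n+1},\]
whose connecting map is $\Omega^{2}[2^{r}]$.

\begin{theorem}
   \label{nubar}
   For every $n\geq 1$ there is a map
   $\overline{\nu}\colon\Omega S^{2n+1}\{2^{r}\}\to BW_{n}$ such that
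   $\overline{\nu}\circ\partial\simeq\nu$.
\end{theorem}

\begin{proof}
If $n\geq 2$ then $BW_{n}$ has free exponent $4$ in degree $2n-1$, by
Theorem~\ref{freeexp}. If $n=1$ then
$\Omega^{2}S^{3}\simeq S^{1}\times\Omega^{2}S^{3}\langle 3\rangle$, and $\nu$
is the projection onto $BW_{1}=\Omega^{2}S^{3}\langle 3\rangle$. This is a loop
space, so
\[\pi_{1}(\Map(K,BW_{1}),f)\cong[K_{+},\Omega^{3}S^{3}\langle 3\rangle].\]
The fourth power map on $\Omega^{3}S^{3}\langle 3\rangle$ is null homotopic by
James' exponent theorem (see~\cite{C,N2}), so $BW_{1}$ has free exponent $4$ in
degree one.

In either case Theorem~\ref{averaging} applies with $m=2n$, $q=2^{r}$ and
$Y=BW_{n}$. It extends $\nu$ over the unlocalized space
$\Omega S^{2n+1}\{2^{r}\}$. As $BW_{n}$ is $2$-local, the extension factors
through the localization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T$ be the homotopy fiber of $\overline{\nu}$. The homotopy fiber of the
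composite $T\to\Omega S^{2n+1}\{2^{r}\}\to\Omega S^{2n+1}$ is that of
$\overline{\nu}\circ\partial\simeq\nu$, which is $S^{2n-1}$. As in~\cite{GT},
we obtain a diagram of fibration sequences
\[\xymatrix{
   \Omega^{2}S^{2n+1}\ar[r]^-{\varphi}\ar@{=}[d]
     & S^{2n-1}\ar[r]\ar[d]^{E^{2}} & T\ar[r]\ar[d]
     & \Omega S^{2n+1}\ar@{=}[d] \\
   \Omega^{2}S^{2n+1}\ar[r]^-{\Omega^{2}[2^{r}]}
     & \Omega^{2}S^{2n+1}\ar[r]^-{\partial}\ar[d]^{\nu}
     & \Omega S^{2n+1}\{2^{r}\}\ar[r]\ar[d]^{\overline{\nu}}
     & \Omega S^{2n+1} \\
   & BW_{n}\ar@{=}[r] & BW_{n}. & }\]
By Lemma~\ref{cross}~(b) and equation~(\ref{hilton}), together with the
relation $2(w\circ y')=0$ proved there, $[2^{r}]\circ y=2^{r}y$ for every
$y\in[\Sigma^{2}K,S^{2n+1}]$ and $r\geq 2$. Take $K=\Omega^{2}S^{2n+1}$ and let
$y$ be the evaluation map. This shows that $\Omega^{2}[2^{r}]$ is homotopic to
the $2^{r}$-power map. The top row and the left square now prove part~(a), and
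the third column is the first fibration in part~(b).

For the second fibration, replace $n$ by $n+1$. The composite
\[S^{2n+1}\nra{E^{2}}\Omega^{2}S^{2n+3}\nra{\varphi}S^{2n+1}\]
has degree $2^{r}$, so its homotopy fiber is $T_{2n}$. The homotopy fiber of
$\varphi$ is $\Omega T_{2n+1}$. Thus $T_{2n}$ is the homotopy pullback of
$E^{2}$ along $\Omega T_{2n+1}\to\Omega^{2}S^{2n+3}$. Since $E^{2}$ is the
fiber of $\nu$, this pullback is the homotopy fiber of the composite
\[\Omega T_{2n+1}\lra\Omega^{2}S^{2n+3}\nra{\nu}BW_{n+1}.\]

Finally, for $i\geq 2$ the Serre spectral sequence shows that the only reduced
homology group of $T_{i}$ below dimension $2i$ is $\Z/2^{r}$, in dimension $i$.
Since $BW_{n}$ is $(4n-3)$-connected, the maps $T_{i}\to\Omega T_{i+1}$ are
isomorphisms on $\pi_{i}$ for large $i$. So $\{T_{i}\}$ is a connective
spectrum whose only homology group is $\Z/2^{r}$ in dimension zero. It is
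therefore the mod-$2^{r}$ Moore spectrum.
\end{proof}

\end{document}
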